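\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\widetilde{F}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\title{The coordinate groups of two-variable equations over a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the list of possible structures of the fully residually $F$
quotients of $F*\bk{x,y}$. Each of them embeds in a tower with two layers of
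centralizer extensions, and so has uniform hierarchical depth at most $2$,
which is sharp. Contrary to a conjecture of Touikan, the JSJ decomposition can
have a single vertex. It then has a single edge, and the vertex group is $F*\Z$
or $(F*_{\bk u}\Z^2)*\Z$. The classification depends only on the first Betti
number and the Euler characteristic, so it also applies to systems in more
variables.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-abelian free group of finite rank. The solution set of a
system of equations over $F$ is a finite union of irreducible algebraic sets,
and each of these is determined by its coordinate group, a finitely generated
fully residually $F$ group \cite{BMR}. Kharlampovich and Myasnikov \cite{KM}
and Sela \cite{Sela} showed how such groups are built. For one variable there
is a list: Chiswell and Remeslennikov \cite{CR} proved that the only coordinate
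groups are $F$, $F*\Z$ and the groups
\[E=F*_{\bk u}(\bk u\times\Z),\]
where $u\in F$ is not a proper power. The fully residually free groups on three
generators were listed in \cite{FGMRS}.

Touikan \cite{Tou} took up the case of two variables. He described the groups
whose JSJ decomposition has two non-abelian vertex groups. In the other cases
he showed that the vertex group containing $F$ is again a two-variable
coordinate group and that the hierarchy has depth at most $4$, but in general
this vertex group was not identified. He conjectured that the JSJ decomposition
never has just one vertex \cite[\S2.8]{Tou}.

We settle these cases. For a finitely generated fully residually $F$ group $G$
put
\[b(G)=b_1(G)-b_1(F),\qquad e(G)=\chi(F)-\chi(G),\]
and call $G$ \emph{small} if $b(G)\le2$ and $e(G)\le1$. Every proper fully
residually $F$ quotient of $F*\bk{x,y}$ is small (Corollary \ref{cor:small}). A
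\emph{dumbbell over $B$}, where $B$ is $F$ or a group $E$, is the fundamental
group of a graph of groups with two vertex groups, $B$ and a free group of rank
$2$, joined by at most three edges with infinite cyclic groups. For instance
$F*\Z=F*_{\bk u}\bk{u,x}$ is a dumbbell.

\begin{thm}[The Main Theorem]\label{thm:main}
Every small group $G$ is one of the following:
\begin{enumerate}
\item an iterated centralizer extension of $F$;
\item a dumbbell;
\item a rank $1$ centralizer extension of a dumbbell over $F$;
\item an HNN extension $\bk{V,t\mid\beta^t=\beta'}$, where $V=F*\Z$, or
$V=E*_{\bk u}H$ with $H$ free of rank $2$. Here $\beta$ and $\beta'$ generate
their centralizers in $V$, and they become conjugate under an embedding of $V$
in a tower of height $1$.
\end{enumerate}
In all cases $G$ embeds in a tower of height $2$, and its uniform hierarchical
depth relative to $F$ is at most $2$. Conversely, every HNN extension as in (4)
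is fully residually $F$.
\end{thm}

Towers are defined in Section \ref{sec:defs}. Depth $2$ is attained
\cite[\S2.7 and \S7.3]{Tou}, so both bounds are sharp.

\begin{thm}\label{thm:onevertex}
Let $G\ne F$ be a fully residually $F$ quotient of $F*\bk{x,y}$ which is freely
indecomposable modulo $F$. If the JSJ of $G$ has one vertex then it has one
edge, and the vertex group is $F*\Z$ or $E*\Z$. Both possibilities occur.
\end{thm}

So the conjecture is false. If $a,b$ belong to a basis of $F$ and $v=b^{-1}ab$,
then the single equation
\begin{equation}\label{eq:counter}
y^{-1}\,(x^2ax^{-1}a^{-1})\,y=x^2vx^{-1}v^{-1}
\end{equation}
presents a counterexample.

For quotients of $F*\bk{x,y}$ the types (1)--(3) already appear in \cite{Tou},
where the analysis proceeds by folding generating sets. We do not follow
generators. Instead we embed $G$ in a tower and count Euler characteristics in
the induced splitting. The main task is to decide when two hyperbolic elements
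of a subgroup can become conjugate in the tower. The use of first Betti numbers
to control hierarchies comes from \cite{Tou} and \cite{Lou}, and the height
argument in Lemma \ref{lem:character} is modelled on Magnus's method for
one-relator groups.

Theorem \ref{thm:main} lists the structures that occur. It specifies the pairs
$\beta,\beta'$ in (4) by a condition and does not enumerate them (see Question
\ref{q}). Nor do we decide which groups on the list are generated by $F$ and
two elements.

\subsection{Definitions and notation}\label{sec:defs}

We write $x^g=g^{-1}xg$. Homomorphisms between groups containing $F$ are the
identity on $F$.

\subsubsection{Fully residually $F$ groups}

A \emph{limit group} is a finitely generated fully residually free group. We
use the following facts without comment. Limit groups are torsion free, have
unique roots, and their maximal abelian subgroups are malnormal. Two abelian
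subgroups that do not commute generate their free product \cite[\S6.1]{Tou}.
Limit groups have finite classifying spaces, and $\chi(K)\le-1$ if $K$ is
non-abelian \cite{Koc}.

A \emph{character} of a group containing $F$ is a homomorphism to $\Q$ that
vanishes on $F$. When $F$ is a retract of $G$, the characters of $G$ form a
space of dimension $b(G)$. Two elements of $V$ are \emph{homologous} if no
character of $V$ distinguishes them. Thus
\begin{equation}\label{eq:hnnb}
b(\bk{V,t\mid\beta^t=\beta'})=
\begin{cases}b(V)+1&\text{if $\beta,\beta'$ are homologous in $V$,}\\
b(V)&\text{otherwise.}\end{cases}
\end{equation}

\subsubsection{Towers and height}

\begin{defn}
A \emph{tower of height $d$} is a group $M$ with a chain of subgroups
$F=M_0\le M_1\le\dots\le M_d=M$ of the following kind. The group $M_j$ is
obtained from $M_{j-1}$ by amalgamating groups $A_\gamma=\bk\gamma\times
\Z^{k_\gamma}$, $k_\gamma\ge1$, along finitely many pairwise non-conjugate
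cyclic subgroups $\bk\gamma$, each equal to its own centralizer in $M_{j-1}$.
For $j\ge2$ none of these $\gamma$ is conjugate into $M_{j-2}$.
\end{defn}

Let $T_j$ be the Bass--Serre tree of this decomposition of $M_j$, and let $v_0$
be the vertex fixed by $M_{j-1}$. The fixed set in $T_j$ of a non-trivial
element has diameter at most $2$. For $j\ge2$ the elements $\gamma$ used to
build $M_j$ are hyperbolic in $T_{j-1}$.

Each $M_j$ is a retract of $M$. Hence $M_j$ is closed under taking roots, and
elements of $M_j$ that are conjugate in $M$ are conjugate in $M_j$. The
centralizer of a non-trivial element of $F$ lies in $M_1$. A non-cyclic abelian
subgroup of $M$ is conjugate into some $A_\gamma$, so some character of $M$ is
non-zero on it.

\begin{defn}
Let $F<V\le M$ be finitely generated. The \emph{level} of $V$ is the least $j$
with $V\le M_j$, and its \emph{base} is $V\cap M_{j-1}$. Two elements
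$\beta,\beta'\in V$ are \emph{twins} if they are hyperbolic in $T_j$ and
$\beta'=\beta^g$ for some $g\in M_j\setminus V$. The \emph{height} of a group
is the least height of a tower in which it embeds.
\end{defn}

\subsubsection{Splittings and JSJ decompositions}

A \emph{$(\le\Z)$-splitting} is an action on a tree without a global fixed
point whose edge stabilizers are trivial or infinite cyclic. It is
\emph{modulo} given subgroups and elements if each of them fixes a vertex.

By the \emph{JSJ} we mean the cyclic JSJ decomposition modulo $F$ of
\cite{KMJSJ}, with the conventions of \cite[\S5.1]{Tou}: non-cyclic abelian
subgroups are elliptic, no vertex of valence one has a cyclic group, and away
from quadratically hanging vertices a cyclic vertex group of valence two
properly contains its edge groups. The vertex group containing $F$ is denoted
$\F$. We need two of its properties. The group $\F$ is elliptic in every cyclic
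splitting modulo $F$, and the edge group of every one-edge cyclic splitting
modulo $F$ is elliptic in the JSJ. Uniform hierarchical depth is the number of
steps in the iterated Grushko and JSJ decomposition, as defined in
\cite[\S1.2]{Tou}.

\section{The classification of the small groups}

\subsection{Auxiliary results}

The second part of the next lemma is the usual way of embedding a double in a
centralizer extension; compare \cite{CG}.

\begin{lem}\label{lem:embed}
Let $M$ be a tower of height $d$ and let $Z$ be the centralizer of an element
$\beta\ne1$. Then $M'=\bk{M,s\mid[s,Z]=1}$ is a tower of height at most $d+1$.
Suppose that $F\le V\le M$, and that $\beta,\beta'\in V$ generate their
centralizers in $V$ and are conjugate in $M$. Then
$\bk{V,t\mid\beta^t=\beta'}$ embeds in $M'$.
\end{lem}

\begin{proof}
If $Z$ is not cyclic it is conjugate to some $A_\gamma$, which we enlarge.
Otherwise conjugate $Z$ into $M_i$ with $i$ least, and add it to the subgroups
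used to build $M_{i+1}$. The conditions on the other $\gamma$ persist, because
$M'$ retracts to $M$ and only the conjugates of $Z$ are enlarged.

Let $\beta^g=\beta'$ and send $t$ to $sg$. Since $V\cap Z=\bk\beta$ and
$V\cap Z^g=\bk{\beta'}$, reduced words go to reduced words. Britton's lemma
gives injectivity.
\end{proof}

In particular every finite iterated centralizer extension of $F$ is a tower. So
\cite[Theorem 4]{KM} says that a finitely generated group containing $F$ is
fully residually $F$ if and only if it embeds in a tower.

We shall also use the following results.

\begin{thm}[Stallings \cite{Sta}]\label{thm:stallings}
Let $K$ be residually free. A homomorphism $K\to L$ that is bijective on
$H_1(\,\cdot\,;\Q)$ and surjective on $H_2(\,\cdot\,;\Q)$ is injective.
\end{thm}

\begin{thm}[\cite{App,Lor,CR}]\label{thm:onevar}
The solution set of a non-trivial equation in one variable over $F$ is
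contained in a finite union of sets $c\bk ud$ with $c,d\in F$ and
$1\ne u\in F$.
\end{thm}

\begin{thm}[Wilton {\cite[Theorem 18]{Wil}}]\label{thm:wilton}
Let a finitely generated torsion-free group be the fundamental group of a
finite graph of groups with infinite cyclic edge groups, with $F$ in a vertex
group. If it is freely decomposable modulo $F$, then some vertex group is
freely decomposable modulo its incident edge groups and, where applicable, $F$.
\end{thm}

This is stated in \cite{Wil} without $F$. To obtain the form above, amalgamate
along $F$ a finitely generated torsion-free overgroup of $F$ with property FA.

For a finite graph of limit groups with fundamental group $K$, vertex groups
$K_v$, and trivial or infinite cyclic edge groups, $n_0$ of them trivial, we
have
\begin{equation}\label{eq:MV}
\chi(K)=\sum_v\chi(K_v)-n_0,\qquad b_1(K)-1\ge\sum_v\big(b_1(K_v)-1\big)+n_0.
\end{equation}
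The inequality comes from the Mayer--Vietoris sequence. When it is an equality,
$H_2(K;\Q)=\bigoplus_vH_2(K_v;\Q)$.

\begin{lem}\label{lem:defect}
For a limit group $K$ the number $b_1(K)-1+\chi(K)$ is non-negative. If it is
zero then $H_2(K;\Q)=0$.
\end{lem}

\begin{proof}
This is clear for free groups and abelian groups. In general embed $F*K$ in a
tower, induct on the least $j$ such that $K$ is conjugate into $M_j$, and apply
(\ref{eq:MV}) to the action on $T_j$.
\end{proof}

\begin{cor}\label{cor:small}
We always have $e(G)\le b(G)$. Every proper fully residually $F$ quotient of
$F*\bk{x,y}$ is small.
\end{cor}

\begin{proof}
The number in Lemma \ref{lem:defect} is $b(G)-e(G)$. A quotient of
$F*\bk{x,y}$ has $b(G)\le2$. If $e(G)=2$ then $b(G)=2$ and $H_2(G;\Q)=0$, so
the quotient map is injective by Theorem \ref{thm:stallings}.
\end{proof}

\begin{lem}\label{lem:ranktwo}
A non-abelian limit group with $b_1=2$ is free of rank $2$. Let $H$ be a free
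subgroup of rank $2$ of a limit group $K$.
\begin{enumerate}
\item If $g\in K$ and $H\cap H^g$ is non-abelian, then $g\in H$.
\item Let $\bk{\delta_1},\dots,\bk{\delta_k}$, $k\ge2$, be pairwise
non-conjugate maximal cyclic subgroups of $H$, all conjugate in $K$ into one
cyclic subgroup. Then $k=2$, and suitable $H$-conjugates of $\delta_1,\delta_2$
form a basis of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion apply Theorem \ref{thm:stallings} to an epimorphism
onto a non-abelian free group. Now choose a homomorphism $f$ from $K$ to a free
group with $f(H)$ non-abelian. Then $f$ is injective on $H$.

(1) The strengthened Hanna Neumann inequality, proved in this case by Tardos
\cite{Tar}, shows that a rank $2$ subgroup of a free group meets its conjugate
by an element outside it in an abelian group. So $f(g)=f(h)$ for some $h\in H$.
By injectivity on $H$, the element $h^{-1}g$ centralizes $H\cap H^g$. Hence
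$g=h$.

(2) We use the $w$-cycles theorem \cite{HW,LW17} in the form given in
\cite[\S1.2]{LW22}. If $k$ pairwise non-conjugate maximal cyclic subgroups of
$H$ become conjugate into one cyclic group under an embedding of $H$ in a free
group, then either $k\le\rk H-1$, or for some $i$ we have $H=H'*\bk{\delta_i}$
with all the others conjugate into $H'$. Here the second alternative holds and
$H'$ is cyclic.
\end{proof}

\begin{lem}\label{lem:free}
Let $z\in M_j$ move $v_0$ a distance greater than $2$ in $T_j$. Then
$\bk{F,z}=F*\bk z$.
\end{lem}

\begin{proof}
Suppose that $z$ satisfies a non-trivial equation over $F$. The retractions
onto $F$ discriminate $M_j$, so by Theorem \ref{thm:onevar} one of finitely
many commutators $[c^{-1}zd^{-1},u]$ is trivial. The centralizer of $u$ fixes
$v_0$ or a neighbour of $v_0$, so $z$ moves $v_0$ at most $2$.
\end{proof}

For example, if $a,b$ belong to a basis of $F$, then $x\mapsto(sb)^2$ embeds
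$F*\bk x$ in $\bk{F,s\mid[s,a]=1}$. So $F*\Z$ has height $1$.

In the propositions below all groups are finitely generated subgroups of a
tower $M$ that contain $F$.

\subsection{When the base has $e=0$}

The next two propositions are proved in Section \ref{sec:base0}.

\begin{prop}\label{prop:e0}
We have $e(V)\ge0$, and the base $B$ of $V$ satisfies $e(B)\le e(V)$ and
$b(B)\le b(V)$. Suppose that $e(V)=0$. Then:
\begin{enumerate}
\item $V$ is an iterated centralizer extension of $F$;
\item elements of $V$ that are conjugate in $M$ are conjugate in $V$;
\item $V$ contains all roots of each element whose centralizer in $V$ is
cyclic.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:base0}
Let $V$ be small with $e(V)=1$, and suppose that its base $B$ has $e(B)=0$.
Then $V$ is a dumbbell or a rank $1$ centralizer extension of a dumbbell over
$F$, and $V$ has height at most $2$. If $b(V)=1$ then $B=F$, and $V$ is a
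dumbbell over $F$ of height $1$.
\end{prop}

\subsection{When the base has $e=1$}

The next three propositions are proved in Section \ref{sec:twins}.

\begin{prop}\label{prop:base1}
Let $V$ be small of level $j$, and suppose that its base $B$ has $e(B)=1$. Then
$b(V)=2$, and one of the following holds:
\begin{enumerate}
\item $V$ is a rank $1$ centralizer extension of $B$, and $b(B)=1$;
\item $V=\bk{B,t\mid\beta^t=\beta'}$, where $B$ has level $j-1$, and
$\beta,\beta'$ are twins of $B$ that generate their centralizers in $B$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:twins}
Let $V$ be small of level $j$ with $e(V)=1$. Let $\beta,\beta'$ be twins of $V$
such that $G=\bk{V,t\mid\beta^t=\beta'}$ has $b(G)\le2$. Then one of the
following holds, with $H$ free of rank $2$:
\begin{enumerate}
\item $V=F*\Z$;
\item $j=1$ and $V=E*_{\bk u}H$;
\item $j=1$ and $V$ is a cyclic amalgam of $E$ and $H$, with $\beta$ and
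$\beta'$ conjugate into different factors.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:lower}
If $V=F*\bk x$ has level $j\ge2$, then some retraction $M_j\to M_{j-1}$ is
injective on $V$.
\end{prop}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Embed $G$ in a tower whose height $d$ is least. If $e(G)=0$ then by Proposition
\ref{prop:e0} $G$ is obtained from $F$ by at most $b(G)\le2$ centralizer
extensions. Assume that $e(G)=1$, and let $V$ be the base of $G$. If $e(V)=0$
we apply Proposition \ref{prop:base0}.

If $e(V)=1$ we apply Proposition \ref{prop:base1} to $G$. In its first case
$b(V)=1$. The same proposition then shows that the base of $V$ has $e=0$, so
$V$ is a dumbbell over $F$ of height $1$. Thus $G$ is of type (3), and $d\le2$
by Lemma \ref{lem:embed}.

In the second case $G=\bk{V,t\mid\beta^t=\beta'}$, where $V$ has level $d-1$
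and Proposition \ref{prop:twins} applies. If $d\ge3$ then $V=F*\Z$. Proposition
\ref{prop:lower} then embeds $V$ in $M_{d-2}$ with $\beta$ and $\beta'$
conjugate, and Lemma \ref{lem:embed} contradicts the choice of $d$. So $d=2$.
Cases (1) and (2) of Proposition \ref{prop:twins} give type (4), and in case
(3) $G$ is a dumbbell over $E$.

The rigid vertex groups of the generalized JSJ decomposition are elliptic in
every $(\le\Z)$-splitting \cite[\S7.3]{Tou}. By induction, a finitely generated
subgroup of $M_j$ therefore has uniform hierarchical depth at most $j$. The
converse statement is Lemma \ref{lem:embed}.
\end{proof}

\subsection{Examples}\label{sec:examples}

We use two criteria, proved in Section \ref{sec:jsj}.

\begin{lem}\label{lem:rigid}
Let $S\subset F*\bk x$ be a set of elements with exponent sum $1$ in $x$.
Suppose that among the cyclic subwords of their cyclically reduced forms there
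are $x^{-1}cx$ and $x^{-1}c'x$, where $c,c'\in F$ do not commute. Then
$F*\bk x$ has no $(\le\Z)$-splitting modulo $F$ and $S$.
\end{lem}

\begin{lem}\label{lem:isjsj}
Let $G=\bk{V,t\mid\beta^t=\beta'}$ be fully residually $F$ with $e(V)=1$, where
$\bk\beta$ and $\bk{\beta'}$ are non-conjugate maximal abelian subgroups of
$V$. If $V$ has no $(\le\Z)$-splitting modulo $F,\beta,\beta'$, then $G$ is
freely indecomposable modulo $F$ and its JSJ has one vertex, with group $V$.
\end{lem}

Let $a,b$ belong to a basis of $F$. In $M=\bk{F,s\mid[s,a]=1}$ put
\[r=sb,\qquad x=r^2,\qquad v=a^b.\]
Then $\bk{F,x}=F*\bk x$. Conjugation by $r$ fixes $x$ and sends $a$ to $v$, so
it sends $W(x,a)$ to $W(x,v)$ for every word $W$. Both examples rest on this
observation.

\begin{example}[Vertex group $F*\Z$]\label{eg:one}
Let $V=F*\bk x$, $\beta=x^2ax^{-1}a^{-1}$ and
$\beta'=\beta^r=x^2vx^{-1}v^{-1}$. Both have exponent sum $1$ in $x$, so they
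generate their centralizers in $V$. Their cyclic normal forms show that they
generate non-conjugate subgroups of $V$. By Lemma \ref{lem:embed} the group
$\bk{V,y\mid\beta^y=\beta'}$ is fully residually $F$. It is the quotient of
$F*\bk{x,y}$ by (\ref{eq:counter}). The cyclic words $\beta$ and $\beta'$
contain $x^{-1}a^{-1}x$ and $x^{-1}v^{-1}x$. By Lemmas \ref{lem:rigid} and
\ref{lem:isjsj}, the JSJ has the free group $V$ as its only vertex group.
\end{example}

\begin{example}[Vertex group $E*\Z$]\label{eg:two}
Put $\sigma=s^2$, $E=\bk{F,\sigma}$ and $V=\bk{E,b^s}$. Normal forms in $M$
give
\[V=F*_{\bk a}\bk{a,\sigma}*_{\bk a}\bk{a,b}^s=E*\bk{b^s}=E*\bk x,\]
where the last equality holds because $x=\sigma b^sb$. Let
$W(x,a)=xax^{-1}ax^2ax^{-1}$ and
\[\beta=W(x,a)\,b,\qquad\beta'=\beta^r=W(x,v)\,b^{-1}\sigma^{-1}x.\]
Their exponent sums in $(x,\sigma)$ are $(1,0)$ and $(2,-1)$, so they generate
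non-conjugate maximal abelian subgroups of $V$. Hence
$G=\bk{V,y\mid\beta^y=\beta'}$ is fully residually $F$. The relation can be
solved for $\sigma$, so $G=\bk{F,x,y}$.

Let $V$ act on a tree with trivial or cyclic edge stabilizers, with
$F,\beta,\beta'$ elliptic. The cyclic word $\beta$ contains $x^{-1}ax$ and
$x^{-1}bx$, so $\bk{F,x}$ fixes a vertex $p$ by Lemma \ref{lem:rigid}. Suppose
that $\sigma p\ne p$. The element $\beta'$ is conjugate to $\sigma^{-1}k$,
where $k=xW(x,v)b^{-1}$ fixes $p$. As $\sigma^{-1}k$ is elliptic, the segments
$[p,\sigma^{-1}p]$ and $[p,k^{-1}\sigma p]$ begin with the same edge. The first
is fixed by $a$ and the second by $a^k$. So $a$ commutes with $a^k$, and hence
with $k$, which is false. Therefore $V$ fixes $p$, and Lemma \ref{lem:isjsj}
applies.
\end{example}

\subsection{A question}

In both examples $\beta$ lies in a subgroup $K_0\le V$ which has index $2$ in a
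group $K$ with $\chi(K)=-1$, and $\beta'$ is its conjugate by an element of
$K\setminus K_0$. The group $K$ is $\bk{a,r}$ in the first example and
$\bk{a,b,s}$ in the second.

\begin{question}\label{q}
Does every small group whose JSJ has one vertex arise in this way from a
subgroup of index $2$?
\end{question}

\section{Induced graphs of groups}\label{sec:graphs}

\subsection{The trees $T_j$}

The tree $T_j$ is bipartite. We call the translates of $v_0$
\emph{$M$-vertices} and the other vertices \emph{$A$-vertices}. Each edge and
each $A$-vertex has a \emph{colour}, namely the element $\gamma$ it comes from.
We write $\stab$ for stabilizers in $M_j$. All edges at an $A$-vertex have the
same stabilizer. The stabilizers of distinct edges at an $M$-vertex $v$ are
distinct maximal abelian subgroups of $\stab(v)$.

The edges at an $A$-vertex of colour $\gamma$ are permuted simply transitively
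by $A_\gamma/\bk\gamma$. So a reduced path passing through the vertex has a
non-zero \emph{exponent} there, which lies in the free abelian group
$A_\gamma/\bk\gamma$. The exponent is invariant under $M_j$, and changes sign
when the path is reversed. A character of $M_j$ that vanishes on $M_{j-1}$ is
an \emph{exponent character}. If $v$ is an $M$-vertex and the exponents of some
colour along $[v,gv]$ have non-zero sum, then some exponent character is
non-zero on $g$.

\subsection{The graph of a subgroup}

Let $V$ have level $j$ and base $B$. Its minimal subtree $T_V\subset T_j$
contains $v_0$, which is the only vertex fixed by $F$. The quotient
$\Gamma=\Gamma(V)$ is a finite graph of finitely generated groups $V_v$. The
image of $v_0$ is the \emph{base vertex}.

An edge or vertex of $\Gamma$ is \emph{trivial} if its group is trivial. An
$A$-vertex is \emph{thin} if its group equals the group of its edges, and
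\emph{thick} otherwise. By minimality, thin vertices and trivial vertices have
valence at least two. A reduced path in $T_V$ enters and leaves a thin vertex
by different edges of $\Gamma$, and these two edges determine the exponent.

Suppose that an $M$-vertex has an abelian group and meets a non-trivial edge.
Then its group equals the group of that edge, and it meets no other non-trivial
edge. By minimality we obtain:
\begin{equation}\label{eq:abelianM}
\text{every $M$-vertex with an abelian group meets a trivial edge.}
\end{equation}

The \emph{trivial part} of $\Gamma$ is the union of the trivial vertices and
the open trivial edges. Consider one of its components, and let $m\ge1$ be the
number of its edge ends at non-trivial vertices. The number of its edges minus
the number of its vertices is
\[\tfrac12\Big(m+\sum_v(\operatorname{valence}(v)-2)\Big)\ge1.\]
Equality holds in just two cases. Either the component is an open \emph{arc},
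or it is a \emph{lollipop}, that is, a circle with a half-open stem attached.

By (\ref{eq:MV}), each component of the trivial part and each non-abelian
vertex group other than $B$ contributes at least $1$ to $e(V)-e(B)$, and
nothing else contributes. Likewise, each component of the trivial part
contributes at least $1$, and each non-trivial vertex group $V_v\ne B$
contributes $b_1(V_v)-1$, to a lower bound for $b(V)-b(B)$. This proves the
first sentence of Proposition \ref{prop:e0}, by induction on the level.

Let $\kappa$ be the first Betti number of the graph $\Gamma$. Let $\zeta$ be
the sum, over the $A$-vertices, of the rank of the vertex group modulo its edge
group. There are $\kappa+\zeta$ independent characters of $V$ that vanish on
all $M$-vertex groups. Hence
\begin{equation}\label{eq:kz}
b(V)\ge\kappa+\zeta,\quad\text{with strict inequality if $B$ contains $\Z^2$.}
\end{equation}

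When $e(V)=1$ the count leaves three \emph{types}.
\begin{enumerate}
\item[(a)] $e(B)=0$, the trivial part is one arc or one lollipop, and all
vertex groups other than $B$ are abelian.
\item[(b)] $e(B)=0$, there is no trivial edge, and there is exactly one other
$M$-vertex. Its group $H$ has $\chi(H)=-1$.
\item[(c)] $e(B)=1$, there is no trivial edge, and there is no other
$M$-vertex.
\end{enumerate}

\section{When the base has $e=0$}\label{sec:base0}

\begin{lem}\label{lem:baseedge}
Suppose that the base $B$ of $V$ satisfies (2) and (3) of Proposition
\ref{prop:e0}. Then the base vertex meets at most one non-trivial edge of each
colour, and every lift $\eps\subset T_V$ of such an edge has
$\stab(\eps)\le V$.
\end{lem}

\begin{proof}
Let $\eps$ be an edge at $v_0$ with $B\cap\stab(\eps)\ne1$. By (3),
$\stab(\eps)\le B$. If $\eps'$ is another such edge of the same colour, then by
(2) the two stabilizers are conjugate in $B$. An edge at $v_0$ is determined by
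its stabilizer, so $\eps$ and $\eps'$ lie in one $B$-orbit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:e0}]
We induct on the level, the case $V=F$ being clear. If $e(V)=0$ then $e(B)=0$
and there are no trivial edges. By (\ref{eq:abelianM}) the base vertex is the
only $M$-vertex. By induction and Lemma \ref{lem:baseedge}, $\Gamma$ has at
most one edge of each colour. So the $A$-vertices are leaves, and they are
thick. This gives (1).

Let $\beta\ne1$ and $\beta^g$ lie in $V$. We may assume that $g\in M_j$.
Suppose first that $\beta$ is hyperbolic, and let $\eps$ be an edge of its
axis. Then $\eps$ and $g^{-1}\eps$ are edges of $T_V$ of the same colour, so
$g\in\stab(\eps)V=V$. This proves (2) for $\beta$, and also (3), since a root
of $\beta$ conjugates $\beta$ to itself.

Suppose that $\beta$ fixes an $M$-vertex. Then it fixes one in $T_V$, and so
does $\beta^g$. Both are conjugate in $V$ into $B$, and (2) and (3) follow by
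induction.

Otherwise $\beta$ fixes a single vertex $w$, which is an $A$-vertex of $T_V$.
The centralizer of $\beta$ in $V$ is then not cyclic. Moreover $w$ and
$g^{-1}w$ lie in one $V$-orbit, so $g\in\stab(w)V$. As $\stab(w)$ is abelian,
(2) follows.
\end{proof}

Lemma \ref{lem:baseedge} thus applies in types (a) and (b).

\begin{lem}\label{lem:typea}
A small group of type (a) is a free product $B'*P$, where $(B',P)$ is $(F,\Z)$,
$(F,\Z^2)$ or $(E,\Z)$. Either the trivial part is a separating arc and $P$ is
elliptic, or $P=\Z$ and every vertex group is conjugate into $B'$.
\end{lem}

\begin{proof}
Remove the trivial part from $\Gamma$. The component of the base vertex has a
fundamental group $B'$ with $e(B')=0$. If there is a second component, then by
(\ref{eq:abelianM}) it is a single vertex, or an $M$-vertex joined to a thick
leaf. Its fundamental group $P$ is abelian. If there is no second component
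then $V=B'*\Z$. Now use $b(B')+\rk P\le2$ and Proposition \ref{prop:e0}.
\end{proof}

\begin{lem}\label{lem:typeb}
Let $V$ be small of type (b). Then $H$ is free of rank $2$. At most two edges
of each colour meet $H$, and if there are two then conjugates of their groups
are complementary free factors of $H$. Either $j=1$, $B=F$, and there is at
most one thick vertex, with group $\Z^2$; or $j=2$, $B=E$, and there is no
thick vertex.
\end{lem}

\begin{proof}
The vertex $H$ contributes at least $1$ to $b(V)-b(B)$, so $B$ is $F$ or $E$.
In both cases $B\le M_1$. The base vertex meets a non-trivial edge, whose group
is hyperbolic in $T_{j-1}$ if $j\ge2$. So either $j=1$ and $B=F$, or $j=2$ and
$B=E$. In the first case $H$ is conjugate into $F$. In the second $b_1(H)=2$.
Either way $H$ is free of rank $2$. The remaining statements follow from
(\ref{eq:MV}) and Lemma \ref{lem:ranktwo}(2).
\end{proof}

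\begin{proof}[Proof of Proposition \ref{prop:base0}]
In type (a), $V$ is $F*\Z$ or a rank $1$ centralizer extension of $F*\Z$. The
height bounds follow from Lemma \ref{lem:embed}, and $b(V)=1$ forces $B=F$.

In type (b), Lemma \ref{lem:typeb} gives the height bounds, and again $b(V)=1$
forces $B=F$. If there is a thick vertex, replace its group by its edge group,
and delete the vertex if it is a leaf. This exhibits $V$ as a rank $1$
centralizer extension of a group over $F$ with no thick vertex. So assume that
all $A$-vertices are thin.

Each $A$-vertex can now be replaced by an edge from $B$ to $H$, a loop at $H$,
or both. Absorb the loops into $H$ one at a time. The two ends of a loop carry
subgroups which are malnormal in $V$. They are therefore maximal cyclic and
non-conjugate in the current vertex group. By Lemma \ref{lem:ranktwo}(2) they
are, up to conjugacy, complementary free factors, so the enlarged vertex group
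is again free of rank $2$. By (\ref{eq:kz}) at most three edges remain.
\end{proof}

\section{When a small group has twins}\label{sec:twins}

\subsection{Comparing two axes}

Let $V$ be small of level $j$ with $e(V)=1$, and let $\beta$ and
$\beta'=\beta^g$ be twins. The axis $\ell$ of $\beta$ and the axis $g^{-1}\ell$
of $\beta'$ both lie in $T_V$. A vertex or edge $w$ of $\ell$ thus has
\emph{two images} in $\Gamma$, those of $w$ and of $g^{-1}w$. As we move along
$\ell$, the images trace two synchronized paths in $\Gamma$ with the same
colours and the same exponents.

If the two images of $w$ coincide then $g\in\stab(w)V$. After conjugating
$\beta'$ in $V$ we may then assume that $g$ fixes $w$.

\begin{lem}\label{lem:twinsb}
Suppose that $V$ is of type (b) and has twins. Then only one colour occurs on
$\ell$. There is an $A$-vertex $w$ of this colour adjacent to the base vertex,
and $w$ is thick or has valence three. The two images of each $M$-vertex of
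$\ell$ are distinct. Some exponent character is non-zero on $V$.
\end{lem}

\begin{proof}
Suppose that both images of a vertex of $\ell$ are the base vertex. By Lemma
\ref{lem:baseedge} the two images of the next edge $\eps$ coincide, and
$g\in\stab(\eps)V=V$, which is excluded.

Suppose that both images of a vertex are $H$. We may assume that its stabilizer
in $V$ is $H$ and that $g$ fixes it. Each of the two edges of $\ell$ at this
vertex has an infinite cyclic stabilizer which meets both $H$ and $gHg^{-1}$
non-trivially. So $H\cap gHg^{-1}$ is non-abelian, and $g\in H$ by Lemma
\ref{lem:ranktwo}(1). This too is excluded.

Now consider the passage of $\ell$ through an $A$-vertex. One of the two paths
starts at the base vertex. Let $w$ be the $A$-vertex that it enters. If this
path returns to the base vertex, it does so by the same edge, so $w$ is thick.
If it goes on to $H$, then the other path goes from $H$ to the base vertex, and
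it too passes through $w$. Were $w$ thin of valence two, the two exponents
would be opposite and could not be equal. So $w$ is thick or has valence three.
In the latter case two of its edges end at $H$. In both cases $V$ has an
element on which an exponent character is non-zero.

Define the \emph{weight} of an $A$-vertex to be its valence minus one, plus one
if it is thick. All weights are positive, and their sum is
$\kappa+\zeta+1\le3$. A colour occurring on $\ell$ has total weight at least
$2$: either $w$ has weight at least $2$, or $w$ is a leaf and the other path
uses a second $A$-vertex of that colour. So only one colour occurs.
\end{proof}

\begin{lem}\label{lem:segment}
Suppose that $V=F*P$ is of type (a), that the trivial part is a separating arc,
and that $V$ has twins. Then every character of $V$ is the restriction of an
exponent character.
\end{lem}

\begin{proof}
If the end of the arc away from the base vertex is an $A$-vertex, then $P$
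fixes an $A$-vertex and no edge. So $P$ embeds in some $A_\gamma/\bk\gamma$,
and the conclusion follows.

Suppose that this end is an $M$-vertex $f$. We derive a contradiction. The
graph $\Gamma$ is a segment that starts at the base vertex, and $f$ is its last
$M$-vertex. Both paths cross the arc, so both visit $f$. When one is at $f$ the
other is at an $M$-vertex, and so is no further along the segment. The
difference of their positions is even, and changes by $0$ or $\pm2$ at each
step. Hence the two paths meet at some vertex.

We claim that when they meet they continue along the same edge of $\Gamma$.
This is clear at a leaf. An interior $A$-vertex is thin, and there the exponent
determines the direction of travel. At a lift of an interior $M$-vertex, the
edges of $T_V$ are an edge $\eps$ fixed by the vertex group, and the translates
of an edge $\eta$ with trivial group. Up to the vertex group, the possible
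turns are
\[(\eps,\eta),\qquad(\eta,\eps),\qquad(\eta,k\eta)\ \text{ with }
1\ne k\in C=\stab(\eps).\]
If an element of $M_j$ carries a turn of one kind to a turn of another kind,
then $\eta=\tau\eps$ for some $\tau\notin C$ that fixes the vertex. The orbit
of a turn $(p\eps,q\eps)$ determines the double coset $Cp^{-1}qC$. For the
three kinds these cosets are $C\tau C$, $C\tau^{-1}C$ and $C\tau^{-1}k\tau C$.
They are distinct, because $\bk{C,\tau}=C*\bk\tau$. This proves the claim.

The two paths therefore coincide from then on. Take an edge $\eta$ of $\ell$
along which they arrive at $f$ from the arc, and arrange that $g$ fixes $\eta$.
Write $V_f$ for the stabilizer in $V$ of the endpoint of $\eta$ over $f$. If
the next edge is non-trivial then $g$ fixes it as well, so $g=1$. Otherwise the
next edges on $\ell$ and $g^{-1}\ell$ are $p\eta$ and $p'\eta$ with
$p,p'\in V_f\setminus\{1\}$, and $p^{-1}gp'\in\stab(\eta)$. The abelian groups
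$V_f$ and $\stab(\eta)$ generate their free product, so again $g=1$. This
contradicts $g\notin V$.
\end{proof}

\subsection{A character that survives}

The next lemma limits the homology that can be killed by making hyperbolic
elements conjugate. It is the reason why the hierarchies of small groups are
short.

\begin{lem}\label{lem:character}
Let $V$ be small of level $j$ with $e(V)=1$. Let $L=\bk{V,g_1,\dots,g_k}\le
M_j$, where each $g_i$ conjugates some hyperbolic element of $V$ into $V$. Then
some character of $L$ vanishes on $L\cap M_{j-1}$ and is non-zero on $V$.
\end{lem}

\begin{proof}
We may assume that all exponent characters vanish on $V$. We construct a
non-zero character $\psi$ of $L$ that vanishes on $L\cap M_{j-1}$, together
with a \emph{height function} $h$ on part of $T_L$ such that
$h(lw)=h(w)+\psi(l)$ for $l\in L$.

{\bf Case I:} \emph{$\Gamma(L)$ has a cycle or a thick vertex.} Choose
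$\psi\ne0$ vanishing on all $M$-vertex groups of $\Gamma(L)$. Then $h$ can be
defined on the $M$-vertices of $T_L$.

{\bf Case II:} \emph{$\Gamma(L)$ is a tree with no thick vertex.} Choose a leaf
$q$ other than the base vertex. It is an $M$-vertex. Its group is non-trivial,
and is non-abelian if its edge is non-trivial. So this group has a non-zero
homomorphism to $\Q$ that kills the edge group. Extend it by zero on the other
vertex groups to get $\psi$. Define $h$ on the edges of $T_L$ by making it zero
on a lift of $\Gamma(L)$. At any vertex that does not lie over $q$, all edges
have the same height.

Suppose that $\psi$ vanishes on $V$. Then $\psi(g)\ne0$ for some $g=g_i$, so
$g\notin V$ and $V$ has twins $\beta,\beta^g$. By Lemma \ref{lem:twinsb}, $V$
is not of type (b). It is not of type (c), since there a passage through one
$A$-vertex joins two vertices of the orbit $Vv_0$ and has non-zero exponent. So
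$V$ is of type (a), and $\Gamma(V)$ has no thick vertex.

By (\ref{eq:abelianM}), every $M$-vertex of $\Gamma(V)$ other than the base
vertex lies in the closure of the trivial part. Every $A$-vertex with
non-trivial edges is adjacent to the base vertex. By Lemma \ref{lem:baseedge},
every axis in $T_V$ crosses a trivial edge. Hence the image of an axis is
either the circle of the lollipop, or it contains the whole trivial part.

The function $h$ is $V$-invariant, so it descends to $\Gamma(V)$. In Case I,
the set of $M$-vertices visited by an axis consists of those on the circle, or
of all but the base vertex, or of all of them. In Case II, all non-trivial
edges of $\Gamma(V)$ have the same height. In both cases the finite sets of
heights that occur along axes are totally ordered by inclusion. But the set of
heights along the axis of $\beta^g$ is the translate by $-\psi(g)$ of the set
along the axis of $\beta$. So $\psi(g)=0$, a contradiction.
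\end{proof}

\begin{cor}\label{cor:homologous}
If $b(V)=e(V)=1$, then twins of $V$ are homologous. The same holds if
$V=E*\Z$ has level at least $2$.
\end{cor}

\begin{proof}
It suffices to show that all characters of $V$ extend to $L=\bk{V,g}$. In the
first case this is Lemma \ref{lem:character}. In the second case
$E\le M_{j-1}$, so the lemma gives a character that vanishes on $E$ but not on
$V$. Some character of $M$ is non-zero on $E$. These two span the characters of
$V$.
\end{proof}

\subsection{The remaining propositions}

\begin{proof}[Proof of Proposition \ref{prop:base1}]
Here $V$ is of type (c) and $j\ge2$. Replace each $A$-vertex group by its edge
group. This gives a retract $V'$ of $V$ with $b(V)\ge b(V')+\zeta$, and $V'$ is
a multiple HNN extension of $B$ with $\kappa$ stable letters.

The edge groups are hyperbolic in $T_{j-1}$, so $B$ has level $j-1$. Apply
Lemma \ref{lem:character} to $B$ and to the images of the stable letters under
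a retraction onto $M_{j-1}$. We obtain a character of $V'$ that is non-zero on
$B$. There are also $\kappa$ independent characters that vanish on $B$. So
\[2\ge b(V)\ge\kappa+\zeta+1.\]
Since $\Gamma$ is not a point, $\kappa+\zeta=1$ and $b(V)=2$. Thus $\Gamma$ has
a single $A$-vertex, which is either a thick leaf with group $\Z^2$, or thin of
valence two. The first possibility gives (1). The second gives (2): the two
edge groups are not conjugate in $B$, because the edges are distinct in
$\Gamma$, so their generators are twins.
\end{proof}

\begin{cor}\label{cor:b1}
If $V\ne F$ and $b(V)\le1$, then the base of $V$ is $F$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:small}, $V$ is small. If $e(V)=0$ then $V=E\le M_1$.
Otherwise use Propositions \ref{prop:base1} and \ref{prop:base0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twins}]
Let $\beta'=\beta^g$ and $L=\bk{V,g}$. By (\ref{eq:hnnb}),
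\begin{equation}\label{eq:nothom}
\text{if $b(V)=2$ then $\beta$ and $\beta'$ are not homologous in $V$.}
\end{equation}
In particular, if $V=E*\Z$ then $j=1$ by Corollary \ref{cor:homologous}. As
$E*\Z=E*_{\bk u}(\bk u*\Z)$, this falls under (2). We now go through the types.

{\bf Type (a).} By Lemma \ref{lem:typea}, $V$ is $F*\Z$, $E*\Z$ or $F*\Z^2$.
The last is excluded by Lemma \ref{lem:segment} and (\ref{eq:nothom}).

{\bf Type (b).} Let $w$ be the vertex given by Lemma \ref{lem:twinsb}. If $w$
is not a leaf, then it is the only $A$-vertex of its colour, since another one
would be a second thick vertex or would need a third edge at $H$. In that case
let $V_0$ be the fundamental group of the subgraph formed by the edges at $w$.
Both $\beta$ and $\beta'$ are conjugate in $V$ into $V_0$, and we may assume
that they lie in it. They are then twins of $V_0$.

\emph{Suppose that $w$ is thin.} It has valence three, so $V_0=B*\Z$ by Lemma
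\ref{lem:typeb}. If $B=F$ then the twins are homologous by Corollary
\ref{cor:homologous}, so $b(V)=1$. Whether $B$ is $F$ or $E$, (\ref{eq:kz}) now
gives $\kappa+\zeta=1$. Hence $V=V_0$.

\emph{Suppose that $w$ is thick.} Then $j=1$, the group of $w$ generates with
$F$ a group $E$, and $\zeta=1$, $\kappa\le1$.
\begin{itemize}
\item If $w$ has valence three, then $V=V_0=E*\Z$.
\item If $w$ has valence two, then $V_0=E*_{\bk u}H$. If $V\ne V_0$ then $V$ is
an HNN extension of $V_0$, so $G$ is a double HNN extension of $V_0$. It has
two independent characters that vanish on $V_0$. It has a third, pulled back
from $M$ by $t\mapsto g$, that is non-zero on $E$. This contradicts
$b(G)\le2$, so (2) holds.
\item If $w$ is a leaf, then one path stays on the edge at $w$. The other stays
on a loop at $H$ through a thin vertex of the same colour. With this loop $H$
generates a free group of rank $2$, by Lemma \ref{lem:typeb}. One further thin
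vertex joins the base vertex to $H$. So (3) holds.
\end{itemize}

{\bf Type (c).} By the proof of Proposition \ref{prop:base1}, $b(V)=2$, and the
only $A$-vertex is a leaf or is thin of valence two. In either case the
exponents determine the edges traversed, so the two images of an edge
$\eps\subset\ell$ coincide. We may assume that $g\in\stab(\eps)$, and then a
non-zero power of $g$ lies in $V$. So characters of $L$ are determined by their
restrictions to $V$, and (\ref{eq:nothom}) gives $b(L)\le1$. But $L$ has level
$j$, and its base contains $B\ne F$. This contradicts Corollary \ref{cor:b1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Write $x=z_1\cdots z_km$ with $k\ge1$ and $m\in M_{j-1}$, where each
$z_i\notin M_{j-1}$ fixes an $A$-vertex adjacent to $v_0$, and consecutive
$z_i$ fix different vertices. Let $\gamma_i$ generate the stabilizer of the
edge from $v_0$ to the vertex fixed by $z_i$. There are retractions
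$\rho:M_j\to M_{j-1}$ with $\rho(z_i)=\gamma_i^{n_i}$ and all $|n_i|$ as large
as we like.

The $\gamma_i$ are hyperbolic in $T_{j-1}$. Consecutive ones do not commute, so
by acylindricity their axes have bounded intersection. For large $|n_i|$ the
element $\rho(x)=\gamma_1^{n_1}\cdots\gamma_k^{n_k}m$ therefore moves the
vertex of $T_{j-1}$ fixed by $F$ a distance greater than $2$. Now apply Lemma
\ref{lem:free}.
\end{proof}

\section{When the JSJ has one vertex}\label{sec:jsj}

\subsection{The criteria used in the examples}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Put $X=F*\bk x$. If there is such a splitting, collapse it to one with a single
edge. The group $X$ is normally generated by $F$ and any one element of $S$. So
the splitting is an amalgam $X=X_1*_CK$ with $F\le X_1$. Since $K$ is free and
$K\ne C$, the group $X/\ncl{X_1}=K/\ncl C$ is non-trivial. Hence every element
of $S$ is conjugate into $K$. Also $F$ is a free factor of $X_1$, and
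\[\rk X_1+\rk K-\rk C=\rk F+1.\]

If $X_1=F$ then $K/\ncl C\cong\Z$. So $K=C*\bk{x'}$ for some $x'$, and
$X=F*\bk{x'}$. If $X_1\ne F$ then $K$ and $C$ are infinite cyclic. By Theorem
\ref{thm:wilton}, $X_1=F*\bk z$ with $C$ conjugate into a factor. As $F$ is
closed under taking roots we may assume that $C\le\bk z$. Then $X=F*\bk{x'}$
with $\bk{x'}=\bk z*_CK$.

In both cases the elements of $S$ are conjugate into $\bk\gamma*\bk{x'}$ for
one $\gamma\in F$. Since $X=F*\bk{x'}$, we have $x'=fxf'$ with $f,f'\in F$,
after inverting $x'$ if necessary. Rewriting in terms of $x'$ turns a subword
$x^{-1}cx$ into one with the syllable $fcf^{-1}$. So $fcf^{-1}$ and $fc'f^{-1}$
both lie in $\bk\gamma$, although $c$ and $c'$ do not commute.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:isjsj}]
By Theorem \ref{thm:wilton}, $G$ is freely indecomposable modulo $F$. The
elements $\beta$ and $\beta'$ are elliptic in the JSJ, so $V\le\F$. As $\F$ is
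elliptic in the given HNN splitting, $\F=V$.

Since $e(G)=e(V)$, the other vertex groups of the JSJ are abelian. Every
non-cyclic abelian subgroup of $G$ is conjugate into $V$, so these vertex
groups are cyclic. None of them is a leaf. They cannot form a cycle on their
own, as that would give a non-elliptic $\Z^2$. Since $G/\ncl V\cong\Z$, the
underlying graph is therefore a circle through $\F$. Finally, $V$ is closed
under taking roots in $G$, so a cyclic vertex group adjacent to $\F$ would
equal the group of the connecting edge. Hence there is no other vertex.
\end{proof}

\subsection{The proof of Theorem \ref{thm:onevertex}}

Let $G$ be as in the theorem, with a JSJ that has one vertex group $V=\F$. Then
$G$ is small, and so is $V$ by (\ref{eq:MV}). There are one or two edges, since
$b(G)\le2$. The group $V$ has no $(\le\Z)$-splitting modulo $F$ and the edge
groups. The two elements identified by a stable letter are not conjugate in
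$V$, because non-cyclic abelian subgroups are elliptic. By Proposition
\ref{prop:e0}(2), $e(V)=1$.

Embed $G$ in a tower $M$, let $j$ be the level of $V$, and retract $M$ onto
$M_j$. The edge groups cannot all be elliptic in $T_j$. So some stable letter
identifies twins $\beta,\beta'$ of $V$.

{\bf The two edge case.} Suppose that a second stable letter identifies
$\alpha$ with $\alpha'$. The two stable letters account for all characters of
$G$, so every character of $M$ vanishes on $V$. In particular $V$ contains no
$\Z^2$. As in the proof of Lemma \ref{lem:character}, $V$ is not of type (b) or
(c). So $V=F*\Z$ is of type (a).

By Corollary \ref{cor:homologous}, $\beta$ and $\beta'$ are homologous in $V$.
Since $b(G)\le2$, the elements $\alpha$ and $\alpha'$ are not. By the same
corollary they are elliptic in $T_j$, and one of them is not conjugate into $F$
in $V$. By Lemma \ref{lem:typea} the trivial part of $\Gamma(V)$ is a
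separating arc. Lemma \ref{lem:segment} now gives a character of $M$ that is
non-zero on $V$, a contradiction.

{\bf The one edge case.} Proposition \ref{prop:twins} applies. Its case (3)
would be a splitting of $V$ modulo $F,\beta,\beta'$, so $V=F*\Z$ or
$V=E*_{\bk u}H$. Up to this point we have used only that $G$ is small.

By \cite[Theorem 1.1]{Tou}, $V$ is generated by $F$ and two elements. If
$V=E*_{\bk u}H$, then $V/\ncl F=\Z*(H/\ncl u)$ has rank $2$. By Grushko's
theorem $H/\ncl u$ is cyclic, so $u$ is primitive in $H$ and $V=E*\Z$. Examples
\ref{eg:one} and \ref{eg:two} show that both vertex groups occur. \qed

\end{document}
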